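\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\tcA}{\widetilde{\mathcal A}}
\newcommand{\tilW}{\widetilde W}
\newcommand{\tilw}{\widetilde w}
\newcommand{\tilf}{\widetilde f}
\newcommand{\tilx}{\widetilde x}
\newcommand{\hatO}{\widehat O}
\newcommand{\fra}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\MHit}{M^{\mathrm{Hit}}}
\newcommand{\pH}{{}^p\mathbf H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
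\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title[Langlands duality for parabolic Hitchin complexes]{Langlands duality for parabolic Hitchin complexes\\ in the derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift Yun's Langlands duality theorem in global Springer theory from perverse cohomology sheaves to complexes, and extend it from the stable part to the whole parabolic Hitchin complex. First, we split the perverse filtration by an $\mathfrak{sl}_2$-triple of algebraic cycles. For this splitting the logarithm of the Springer action is homogeneous, and so are the Chern classes after an explicit correction involving Bernoulli numbers. Second, we make the endoscopic decomposition compatible with all these operators. Third, we construct a duality which exchanges the two lattice actions exactly. It is the Fourier automorphism of a rational Cherednik algebra.
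\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the global Springer theory of Yun \cite{GSI,GSII,GSIII}. We keep the standing hypotheses of those papers, including the one on the characteristic of the algebraically closed field $k$. Thus $G$ is a semisimple group, $X$ is a smooth projective connected curve, and $D=2D'$ is a divisor with $\deg D\ge 2g_X$. We work over an open subset $\calA$ of the anisotropic Hitchin base on which $\codim\{\delta\ge j\}\ge j$ for all $j$. In characteristic zero this can be the whole anisotropic locus.

Let $M$ be the stack of Higgs bundles over $\calA$ with a compatible Borel reduction at a variable point of $X$. Let $d=\dim M$, and let $\tilf:M\to\tcA$ be the enhanced parabolic Hitchin fibration, whose target is the universal cameral cover. Omitting Tate twists throughout, we put
\[
K=\tilf_*\Ql[d],\qquad K^i=\pH^iK .
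\]

Two lattices act on $K$. The cocharacter lattice $\Lambda=\mathbb X_*(T)$ acts through the global Springer action of $\tilW=\Lambda\rtimes W$. This gives a decomposition $K=\bigoplus_\kappa K_\kappa$ according to characters $\kappa$ of $\Lambda$ of finite order, and $K_\st=K_1$ is the stable part. We write $y_\lambda$ for the logarithm of the unipotent part of $\lambda$. A character $\xi\in\mathbb X^*(T)$ acts by the Chern class $x_\xi$ of the tautological line bundle $\calL(\xi)$.

For almost simple $G$, Yun \cite[Th.~C]{GSIII}, \cite{YLD} identifies $K_\st^i$ with the $(-i)$-th perverse cohomology of the stable part for $G^\vee$. He shows that the leading term of $y_\lambda$ for the perverse filtration then corresponds, up to sign, to the leading term of the Chern class $x_\lambda$ for $G^\vee$. That theorem is limited to leading terms and to the stable part. We remove both limitations.

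\subsection{Main results}

\subsubsection{The Splitting Theorem}
Fix a positive definite $W$-invariant form $(\,,)$ on $\fra=\Lambda_\QQ$, and use it to identify $\fra$ with $\mathbb X^*(T)_\QQ$. Let $\hbar=c_1(\omega_X)$. For a root $\alpha$, the reflection $s_\alpha$ fixes the wall $\tcA_\alpha\subset\tcA$ pointwise. Restriction, the action of $s_\alpha$ and the Gysin map give
\[
\sigma_\alpha:K\to K|_{\tcA_\alpha}\xrightarrow{s_\alpha}K|_{\tcA_\alpha}\to K[2].
\]
Let $g_\alpha$ be the endomorphism of $K$ that acts on $K_\kappa$ by the following power series in the nilpotent operator $y=y_{\alpha^\vee}$:
\[
\frac1{1-e^{-y}}-\frac1y=\frac12+\frac y{12}-\frac{y^3}{720}+\cdots\quad\text{if }\kappa(\alpha^\vee)=1,
\qquad
\frac1{1-\kappa(\alpha^\vee)^{-1}e^{-y}}\quad\text{otherwise}.
\]
The \emph{corrected Chern classes} are
\begin{equation}\label{eq:corr}
\bx_\xi=x_\xi+\sum_{\alpha>0}(\xi,\alpha^\vee)\,g_\alpha\sigma_\alpha .
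\end{equation}
The correction vanishes over the regular semisimple locus and on every stalk.

\begin{tha}
There is an $\mathfrak{sl}_2$-triple $(\be,\bh,\bff)$ of endomorphisms of $K$, of degrees $2,0,-2$, which commutes with $W$, preserves each $K_\kappa$, and has the following properties.
\begin{enumerate}
\item The operator $\bh$ is semisimple with integer eigenvalues, and its $i$-th eigensummand is $K^i[-i]$.
\item $[\bh,y_\lambda]=-y_\lambda$, $\ [\bh,\bx_\lambda]=\bx_\lambda$, $\ [\be,y_\lambda]=\bx_\lambda$ and $[\bff,\bx_\lambda]=y_\lambda$.
\item The $\bx_\xi$ preserve each $K_\kappa$, commute with one another, and satisfy $w\bx_\xi w^{-1}=\bx_{w\xi}$ for $w\in W$. On $K_\kappa$,
\begin{equation}\label{eq:cher}
[\bx_\xi,y_\lambda]=(\xi,\lambda)\hbar+\sum_{\alpha>0,\ \kappa(\alpha^\vee)=1}(\xi,\alpha^\vee)(\alpha,\lambda)\,\sigma_\alpha .
\end{equation}
\end{enumerate}
All these operators are algebraic cycles, and the stated relations hold modulo rational equivalence.
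\end{tha}

After pushing forward to $\calA\times X$, the operator $\sigma_\alpha$ becomes $c_1(D)s_\alpha$. So \eqref{eq:cher} is the defining relation of a rational Cherednik algebra with parameters $\hbar$ and $c_1(D)$. The eigenprojectors of $\bh$ lift the decomposition $K=\bigoplus K^i[-i]$ to relative Chow motives.

\subsubsection{Endoscopy}
Fix $\kappa$. As in \cite[Sec.~3.2]{GSIII}, choose a large enough \'etale Galois cover $X_\Theta\to X$ and pull everything back to it. The homomorphisms $\rho:\Theta\to\pi_0(\kappa)$ index quasi-split endoscopic groups $H=H_\rho$. They come with finite maps $\mu_\rho:\tcA_{H,\Theta}\to\tcA_\Theta$, equivariant for embeddings $W_H\rtimes\Theta\to W\times\Theta$. Let $K_H$ be the complex attached to $H$, shifted by the dimension of its own moduli stack. We will prove Th.~A for $K_{H,\st}$ as well.

\begin{thb}
There is an isomorphism $K_\kappa\cong\bigoplus_\rho\mu_{\rho*}K_{H_\rho,\st}$ in $D^b_c(\tcA_\Theta)$ which commutes with all the operators $y_\lambda,\bx_\xi,\be,\bh,\bff$. The inclusion of each summand is $W_H\rtimes\Theta$-equivariant.
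\end{thb}

Yun's endoscopic decomposition \cite[Th.~B]{GSIII}, which we use in the proof, gives an isomorphism compatible with the affine Weyl groups. What is new is the compatibility with the Chern classes and with the triple.

\subsubsection{Langlands duality}
Let $H^\vee$ be the quasi-split group over $X$ dual to $H$. A $W$-equivariant isomorphism $\mathfrak t\cong\mathfrak t^\vee$ identifies the cameral covers of $H$ and $H^\vee$. Put
\[
L_\kappa=\bigoplus_\rho\mu_{\rho*}K_{H_\rho^\vee,\st},
\]
and mark the operators on $L_\kappa$ by $\vee$. For $\kappa=1$ we take $\Theta=1$, and $L_1=K_{G^\vee,\st}$. A \emph{periodic morphism} $A\to B$ is an element of $\bigoplus_n\Hom(A,B[2n])$.

\begin{thc}
For every $\kappa$ there is a periodic isomorphism $\calF:K_\kappa\to L_\kappa$ such that
\[
\calF y_\lambda=\bx^\vee_\lambda\calF,\qquad
\calF\bx_\xi=-y^\vee_\xi\calF,\qquad
\calF\be=-\bff^\vee\calF,\qquad
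\calF\bff=-\be^\vee\calF .
\]
For the splittings of Th.~A, it is a sum of isomorphisms $K^i_\kappa\cong L_\kappa^{-i}$. It is $W_H\rtimes\Theta$-equivariant on each endoscopic summand.
\end{thc}

Thus $\calF$ carries the Springer action of $\lambda$ to $\kappa(\lambda)\exp(\bx^\vee_\lambda)$. Taking $\kappa=1$ and passing to leading terms recovers Yun's theorem, up to the normalization of the isomorphisms. The correction in \eqref{eq:corr} cannot be omitted (Rem.~\ref{rm:sharp}). On fibers it disappears.

\begin{cor}
For every point $b\in\tcA_\Theta(k)$ there is an isomorphism
\[
H^*(M_b)_\kappa\cong\bigoplus_\rho\ \bigoplus_{\mu_\rho(b')=b}H^*(M_{H_\rho^\vee,b'})_\st .
\]
It carries the Springer action of $\lambda\in\mathbb X_*(T)$ to cup product with $\kappa(\lambda)\,\mathrm{ch}(\calL(\lambda))$. It carries cup product with $\mathrm{ch}(\calL(\xi))$, $\xi\in\mathbb X^*(T)$, to the Springer action of $-\xi$.
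\end{cor}

Th.~B and Th.~C are statements about $\ell$-adic complexes. Unlike Th.~A, we do not prove them for Chow motives. We also make no claim that the splitting is multiplicative; compare \cite{BMSY}.

\subsection{Relation to earlier work}
Oblomkov and Yun \cite{OY} made the rational Cherednik algebra act on the perverse associated graded of the equivariant cohomology of homogeneous elliptic affine Springer fibers. For perverse filtrations on general affine Springer fibers see \cite{Y26}. Formula \eqref{eq:corr} has the shape of the known comparison between completed trigonometric and rational Cherednik algebras \cite{Ch,BE}.

The $\mathfrak{sl}_2$-action on an abelian scheme, and the description of the Fourier transform as its Weyl element, go back to \cite{Ku,Be}. Splittings and $\mathfrak{sl}_2$-actions for compactified Jacobians are studied in \cite{Re,BMSY,Yu}. For $\mathrm{GL}_n$, Maulik, Shen and Yin \cite{MSY1,MSY2} construct motivic decompositions from Arinkin's Poincar\'e sheaf, and Hausel, Mellit, Minets and Schiffmann \cite{HMMS} obtain an $\mathfrak{sl}_2$-triple from Hecke operators.

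The closest precedent for our operator $\bff$ is in Su's proof of $P=W$ for reductive groups \cite{Su}. He constructs a triple on the global cohomology of generic parabolic Higgs moduli spaces, whose lowering operator integrates the square of a logarithmic monodromy over a moving puncture. Ours has the same form, but is an algebraic cycle built from the spherical Hecke operators of \cite{GSII}. To our knowledge, the exchange of the two lattice actions under Langlands duality was known only for leading terms.

\subsection{Organization of the paper and remarks on the proofs}
In Sec.~\ref{s:hecke} we extend Yun's dimension estimate for Hecke correspondences to several points, and compute the commutators of Chern classes with $\Lambda$ over $\tcA$. In Sec.~\ref{s:split} we prove Th.~A. The main point is that two commutators are supported where Hecke points collide, and can there be computed at regular semisimple points. In Sec.~\ref{s:dual} we prove Th.~B and Th.~C. Once $y_\lambda$ is known to be homogeneous it is a class in $\Ext^1$, and so is determined on a dense open set. Sec.~\ref{s:ex} treats an example.

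\section{Hecke cycles and Chern classes}\label{s:hecke}

\subsection{Recollections}\label{ss:rec}
We now allow $G$ to be a quasi-split reductive group over $X$ with no split central torus, split by a connected \'etale $\Theta$-cover $X_\Theta$. We replace $M$ and $\tcA$ by their base changes to $X_\Theta$. We write $W$ for the semidirect product of the Weyl group with $\Theta$, so that $\tcA\to\calA\times X$ is a branched $W$-cover, with fibers $X_a$ over $\calA$. A split group can be viewed in this way for any $\Theta$, and the operators below are then pulled back from $\Theta=1$.

An endoscopic group $H$ inherits the form $(\,,)$, and a dual group gets the dual form. For $\calA_H$ we take the preimage of $\calA$. The codimension estimate holds on it, because $\delta_G-\delta_H=\dim\calA-\dim\calA_H$ \cite{Ngo}. It also holds for dual groups, which have the same $\delta$.

Call $x\in X$ \emph{unramified} for $a$ if $a(x)$ is regular semisimple. Each $a$ has finitely many ramified points. We use the following facts from \cite{Ngo}, \cite[Secs.~3, 4]{GSI} and \cite[Secs.~2.2, 3.1, 4.2, 4.5]{GSIII}.

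\begin{enumerate}
\item[(a)] $M$ is a smooth Deligne--Mumford stack, proper and flat over $\calA\times X$. Over the unramified locus $\tcA^\rs$ it equals $\MHit\times_\calA\tcA^\rs$.
\item[(b)] The affine Springer fibers of $a$ at $x$, in the affine Grassmannian and in the affine flag variety, have dimension $\delta(a,x)$. This is zero at unramified points, and $\sum_x\delta(a,x)=\delta(a)$.
\item[(c)] The Picard stack $\calP$ acts on $M$ over $\tcA$. There are maps $\tau_\lambda:\tcA^\rs\to\calP$, additive in $\lambda\in\Lambda$, with $\tau_{w\lambda}(w\tilx)=\tau_\lambda(\tilx)$. They induce surjections from $\Lambda$ onto the finite groups $\pi_0(\calP_a)$. A point $\tilx\in\tcA^\rs$ reduces a Higgs bundle to $T$ near $x$. Translation by $\tau_\lambda(\tilx)$ is the modification at $x$ which replaces the line bundle $L_\xi$ by $L_\xi((\xi,\lambda)x)$.
\item[(d)] Over a dense open subset $\calA^\diamondsuit$ the curve $X_a$ is smooth, and the Kostant section identifies $\MHit$ with $\calP$. There is a homomorphism $\calP_a\to(\Pic(X_a)\otimes\Lambda)^W$ with finite kernel and cokernel, which sends $\tau_\lambda(\tilx)$ to $\sum_w\calO(w\tilx)\otimes w\lambda$.
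\end{enumerate}

For $m\in M$ write $\tilx_0=\tilf(m)$, and let $x_0\in X$ be the parabolic point. Over $\tcA^\rs$ the group $\tilW$ acts on $M$ from the right: $\lambda$ translates by $\tau_\lambda(\tilx_0)$, and $w$ replaces $\tilx_0$ by $w^{-1}\tilx_0$. Together with (c), this fixes our sign conventions. By (c), translation by $\tau_\lambda(\tilx_1)$ on $M\times_\calA\tcA^\rs$ pulls $\calL(\xi)$ back to
\begin{equation}\label{eq:transl}
\calL(\xi)\Big(\sum_{w\in W}(\xi,w\lambda)\,\Gamma_w\Big),\qquad \Gamma_w=\{\tilx_0=w\tilx_1\}.
\end{equation}

\subsection{Convolution}
Chow groups have coefficients in $\Ql$; for stacks see \cite{Vi}. Put
\[
R_n=\bigoplus_{w\in W}\CH_*\big(\{(m,m'):\tilf(m)=w\tilf(m')\}\times X^n\big),\qquad R=R_0 .
\]
We call $w$ the \emph{label}, and give a class of dimension $d+n-j$ the degree $2j$. Convolution relative to $X^n$ makes $R_n$ a graded algebra. Its degrees are bounded, so homogeneous elements of nonzero degree are nilpotent. Pushforward along the last factor is a map of $R_n$-bimodules $\int:R_{n+1}\to R_n$.

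Elements of $R$ act on $K$, covering their labels, and the graph of a map acts by pull-back (see \cite{CH} and \cite[App.~A]{GSI}). A divisor class $c$ on $M$ defines an element of $R$, and
\[
[r,c]=(c(m')-c(m))\cap r .
\]

Let $\calH_n$ classify $(m,m',w,x_1,\dots,x_n,\psi)$, where $\tilf(m)=w\tilf(m')$ and $\psi$ is an isomorphism of Higgs bundles away from $x_0,\dots,x_n$. It is an ind-proper groupoid over $M\times X^n$. Up to finite ambiguity, its fibers are products of affine Springer fibers at the distinct points among the $x_i$. By (b) they have dimension at most $\delta(a)$. Cycles on $\calH_n$ are always supported on closed substacks of finite type. They convolve by refined intersection and proper pushforward, compatibly with their images in $R_n$.

\begin{lemma}\label{l:dim}
In a closed substack of $\calH_n$ of finite type, the locus where $j$ given points among $x_0,\dots,x_n$ are ramified has dimension at most $d+n-j$.
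\end{lemma}
\begin{proof}
Together with $\delta(a)=i$, these conditions define a subset of codimension at least $i+j$ in $\calA\times X^{n+1}$. The same holds in $M\times X^n$ by flatness. The fibers of $\calH_n$ over it have dimension at most $i$.
\end{proof}

Call a cycle on $\calH_n$ of dimension $d+n$ a \emph{top cycle}. Where all points are unramified, $\calH_n$ is locally quasi-finite over $M\times X^n$. So the lemma has three consequences.
\begin{enumerate}
\item[(T1)] A top cycle is determined by its restriction over any dense open subset of $\calA\times X^{n+1}$. Products of top cycles are top cycles, so identities between them can be checked generically.
\item[(T2)] A cycle of dimension $d+n-1$ supported on a diagonal $x_i=x_j$ is a top cycle on $\calH_{n-1}$.
\item[(T3)] A class of dimension $d+n-1$ is determined by its restriction to the open set where at most one of $x_0,\dots,x_n$ is ramified.
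\end{enumerate}
For $n=0$, (T1) is Yun's construction of the Springer action: $\tilw\in\tilW$ acts by the closure of its graph. We obtain a homomorphism from $O=\Ql[\Lambda]$ to $R$, and write $e^\lambda$ for the basis elements of $O$.

Let $u_\alpha=u_{-\alpha}\in R$ be the diagonal of the divisor $\tilf^{-1}(\tcA_\alpha)$, with label $s_\alpha$. If $r$ has label $w$, then $ru_\alpha=u_{w\alpha}r$, since both sides are the intersection of $r$ with the same divisor. The operator $\sigma_\alpha$ is $u_\alpha s_\alpha$.

\subsection{Chern classes and the lattice}
Choose a rational combination $V$ of self-dual representations of the split form of $G$ extended by $\Theta$, whose weights $\nu$ satisfy $\sum_\nu(\nu,\lambda)(\nu,\mu)=(\lambda,\mu)$. This is possible because every invariant quadratic form is a combination of orbit sums of squares of weights. Put
\[
\eta=-c_1(\det R\Gamma(X,V)),
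\]
where $V$ also denotes the associated vector bundle.

For $\xi\in\fra$ let $\partial_\xi e^\lambda=(\xi,\lambda)e^\lambda$. An index $i$ on $\partial$, $x$ or $y$ refers to an orthonormal basis of $\fra\otimes\Ql$. Put $q_\alpha=e^{-\alpha^\vee}$ and $c_\alpha=(\alpha^\vee,\alpha^\vee)/2$. The next result is a form over $\tcA$ of the double affine Hecke relations proved over $\calA\times X$ in \cite{GSII}.

\begin{prop}\label{p:daha}
In $R$, the class $\eta$ commutes with $W$, and for $\varphi\in O$,
\begin{align}
[x_\xi,\varphi]&=\hbar\,\partial_\xi\varphi+\sum_{\alpha>0}(\xi,\alpha^\vee)\frac{\varphi-s_\alpha\varphi}{1-q_\alpha}\,\sigma_\alpha,\label{eq:xphi}\\
[\eta,\varphi]&=\sum_i(\partial_i\varphi)x_i+\frac\hbar2\sum_i\partial_i^2\varphi
+\sum_{\alpha>0}\Big(\frac{\partial_{\alpha^\vee}\varphi}{1-q_\alpha}-\frac{c_\alpha q_\alpha(\varphi-s_\alpha\varphi)}{(1-q_\alpha)^2}\Big)\sigma_\alpha .\label{eq:etaphi}
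\end{align}
\end{prop}
\begin{proof}
Represent the classes $\hbar,x_\xi,\eta$ by the functions $1,(\xi,v),(v,v)/2$ of $v\in\fra$. The group $\tilW$ acts on the span of these functions through its affine action on $\fra$. On a bundle reduced to $T$ near $x_0$, the modification $\tilw$ pulls a class $c$ in this span back to $\tilw c$. This is clear for $\tilw\in W$. For $\tilw=\lambda$ it says
\[
x_\xi\mapsto x_\xi-(\xi,\lambda)\hbar,\qquad \eta\mapsto\eta-x_\lambda+\tfrac12(\lambda,\lambda)\hbar .
\]
These formulas follow from $\calO(x)|_x=\omega_{X,x}^{-1}$ and
\begin{equation}\label{eq:det}
\det R\Gamma(L(nx))=\det R\Gamma(L)\otimes\bigotimes_{j=1}^nL(jx)|_x ,
\end{equation}
with the usual convention for $n<0$.

An element $\omega$ stabilizing the fundamental alcove acts by an automorphism of $M$. The bundles $\omega^*\calL(\xi)$ and $\omega^*\det\otimes\det^{-1}$ come from characters of the Iwahori group extended by coordinate changes. Such characters are detected by the computation just made, so $\omega c\,\omega^{-1}=\omega(c)$ in $R$.

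For an affine root $\beta$ with vector part $\alpha$, put $\sigma_\beta=u_\alpha s_\beta$ and $\partial_\beta c=(c-s_\beta c)/\beta$, which is a constant. Then $\tilw\sigma_\beta\tilw^{-1}=\sigma_{\tilw\beta}$. We claim that for simple $\beta$, with $s=s_\beta$,
\begin{equation}\label{eq:simple}
s\,c\,s^{-1}=s(c)-(\partial_\beta c)\,\sigma_\beta .
\end{equation}
Let $p:\PP\to M$ be the $\PP^1$-bundle of second Iwahori structures inside the parahoric of type $\beta$, and let $\Delta$ be its diagonal section. The normal bundle of $\Delta$ has class $-\beta$. Let $c'$ be the class $c$ evaluated on the second structure. Localization at the two fixed points of $\PP^1$ shows that $c'$ has degree $n=(sc-c)/\beta$ on the fibers. So $c'-n[\Delta]$ is pulled back from $M$, and restriction to $\Delta$ gives
\[
c'=p^*(sc)+n[\Delta].
\]

Locally on $M$, the image of the Higgs field in the adjoint quotient of the Levi is $\left(\begin{smallmatrix}t/2&b\\0&-t/2\end{smallmatrix}\right)$, where $t$ is an equation of $\tilf^{-1}(\tcA_\alpha)$. It is compatible with the flag $(z_0:z_1)$ exactly when $z_1(tz_0+bz_1)=0$. Let $Z$ be the divisor $tz_0+bz_1=0$, residual to $\Delta$. Where $t=b=0$ we have $\delta(a,x_0)\ge1$, so this locus has codimension at least two in $M$. Hence no component of $Z$ lies over $t=0$, and $[Z]$ is the closure of the graph of $s$. Also $Z\cap\Delta=\{t=0\}$ as a scheme. Capping with $[Z]$ gives $s\circ c=s(c)\circ s+nu_\alpha$, which is \eqref{eq:simple}. In particular $\eta$ commutes with $W$.

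Induction on the length now gives
\[
\tilw\,(\tilw^{-1}c)\,\tilw^{-1}=c+\sum_{\beta>0,\ \tilw^{-1}\beta<0}(\partial_\beta c)\,\sigma_\beta .
\]
Take $\tilw=\lambda$ and write $m=(\alpha,\lambda)$. Since $\sigma_{\alpha-n}=e^{n\alpha^\vee}\sigma_\alpha$ and $\sigma_\alpha e^\lambda=e^\lambda q_\alpha^m\sigma_\alpha$, we get
\[
c\,e^\lambda=e^\lambda\,c(\cdot+\lambda)+\sum_{\alpha>0}\sum_{n=1}^{m}(\partial_{\alpha-n}c)\,e^\lambda q_\alpha^{m-n}\sigma_\alpha ,
\]
where $\sum_{n=1}^m$ means $-\sum_{n=m+1}^0$ if $m<0$. Finally $\partial_{\alpha-n}x_\xi=(\xi,\alpha^\vee)$ and $\partial_{\alpha-n}\eta=nc_\alpha$. Summing over $n$ gives both formulas.
\end{proof}

\section{The Splitting Theorem}\label{s:split}

\subsection{Hecke operators at a second point}

\begin{cons}
For $\lambda\in\Lambda$, let $Z_\lambda\subset\calH_1\times_{\calA\times X}\tcA$ be the closure of the graph of
\[
(m,\tilx_1)\mapsto\tau_\lambda(\tilx_1)m,\qquad (m,\tilx_1)\in M\times_\calA\tcA^\rs .
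\]
Where $x_1$ is unramified, $Z_\lambda$ is finite \'etale over $M\times X$ by both projections. The pushforward of $[Z_\lambda]$ to $\calH_1$ is a top cycle depending only on the orbit of $\lambda$. We denote it by $T_F$, where $F=\sum_{w\in W}e^{w\lambda}$, and extend linearly to all $F\in O^W$. Put
\[
f_F=\int T_F\in R .
\]
This element has degree $-2$ and label $1$.
\end{cons}

For $F,F'\in O^W$ put $\langle F,F'\rangle=\sum_i\partial_iF\,\partial_iF'\in O^W$.

\begin{prop}\label{p:comm}
The map $F\mapsto T_F$ is an algebra homomorphism $O^W\to R_1$. The element $f_{F'}$ commutes with $\tilW$, with the $\sigma_\alpha$ and with the $T_F$. Moreover
\begin{align}
[f_F,x_\xi]&=\partial_\xi F&&\text{in }R,\label{eq:fx}\\
[f_{F'},[\eta,T_F]]&=T_{\langle F,F'\rangle}&&\text{in }R_1.\label{eq:fT}
\end{align}
\end{prop}
\begin{proof}
Generically, after choosing $\tilx_1$ above $x_1$, the cycle $T_F$ for $F=\sum a_\mu e^\mu$ is the corresponding combination of the translations by $\tau_\mu(\tilx_1)$. Modifications at distinct points commute. By (T1), $T$ is therefore multiplicative and commutes with $\tilW$. For the same reason $T_F^{(1)}$ commutes with $T_{F'}^{(2)}$ in $R_2$, where the superscript indicates the point used. Integrating gives the commutation assertions, since $f_{F'}$ commutes with $u_\alpha$ by having label $1$.

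For the two formulas we may take $F=\sum_we^{w\lambda}$, $F'=\sum_we^{w\mu}$ and $\xi\in\mathbb X^*(T)$.

The class $[T_F,x_\xi]$ is the pushforward of the Chern class of $\calL(\xi)_{m'}\otimes\calL(\xi)_m^{-1}$ on $Z_\lambda$. Where $x_1\ne x_0$, the isomorphism $\psi$ extends over $x_0$ and respects the Borel reductions. Indeed this is a closed condition which holds generically. So $\psi$ trivializes the line bundle there, and the divisor of this trivialization lies over $x_1=x_0$. By (T2) and (T1), its pushforward can be computed where $x_0$ is unramified. There it is $\sum_w(\xi,w\lambda)\Gamma_w$, by \eqref{eq:transl}. On $\Gamma_w$ we have $\tau_\lambda(\tilx_1)=\tau_{w\lambda}(\tilx_0)$. Thus $[T_F,x_\xi]$ is the cycle $\partial_\xi F$ placed on the diagonal $x_1=x_0$. Integration gives \eqref{eq:fx}.

For \eqref{eq:fT} we compute $[T^{(2)}_{F'},[\eta,T^{(1)}_F]]$, a class of dimension $d+1$ on $\calH_2$. By (T3) we may restrict to the open set where at most one point is ramified. Let $C$ be the stack of chains $m\to m_1\to m_{12}$ whose steps lie in $Z_\lambda$ at $x_1$ and in $Z_\mu$ at $x_2$. Let $C'$ be the stack of chains $m\to m_2\to m_{12}$ in the opposite order. At every point one of $x_1,x_2$ is unramified, so the corresponding step is \'etale. Hence $C$ and $C'$ are reduced of pure dimension $d+2$, their fundamental classes represent the two products, and the locus where all points are unramified is dense in both.

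Over that locus, $C$ and $C'$ are both the stack of triples $(m,\tilx_1,\tilx_2)$. Let $Q$ be its closure in $C\times_{\calH_2}C'$. Then $Q$ is proper and birational over both $C$ and $C'$. By the projection formula, our commutator is the pushforward from $Q$ of
\[
\eta(m_1)+\eta(m_2)-\eta(m)-\eta(m_{12})=c_1(\mathcal D),\qquad
\mathcal D=\frac{\det(m)\otimes\det(m_{12})}{\det(m_1)\otimes\det(m_2)} .
\]
Here $\det$ means $\det R\Gamma(X,V)$, and by linearity we may assume that $V$ is a true representation.

Suppose $x_1\ne x_2$. The modifications of bundles $m\to m_1$ and $m_2\to m_{12}$ take place at $x_1$ only, and near $x_1$ they are identified by the other two sides of the square. This trivializes $\mathcal D$. By (T2) and (T1), the pushforward of the divisor of this trivialization can again be computed where all points are unramified. Near the locus $\tilx_1=w\tilx_2$, the weight line $L_\nu$ is twisted by $(\nu,\lambda)x_1$ and by $(\nu,w\mu)x_2$. By \eqref{eq:det}, the order of the trivialization along this locus is
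\[
\sum_\nu(\nu,\lambda)(\nu,w\mu)=(\lambda,w\mu).
\]
The composite modification there is $\tau_{\lambda+w\mu}(\tilx_1)$. Since
\[
\sum_w(\lambda,w\mu)\sum_{w'}e^{w'(\lambda+w\mu)}=\langle F,F'\rangle ,
\]
the commutator is $T_{\langle F,F'\rangle}$ placed on $x_1=x_2$. Integrating over $x_2$ gives \eqref{eq:fT}.
\end{proof}

\subsection{Logarithms}
Let $\Sigma$ be the set of $\kappa\in\operatorname{Spec}O$ whose stabilizer $W_\kappa$ has no nonzero invariants in $\fra$. It is a finite set of torsion points. Let $\hatO$ be the completion of $O$ along $\Sigma$.

\begin{lemma}
The homomorphisms $O\to R$ and $T:O^W\to R_1$ kill a power of the ideal of $\Sigma$. So they extend to $\hatO$ and $\hatO^W$.
\end{lemma}
\begin{proof}
We use Jacobson's lemma: if $[a,b]$ commutes with $a$, then $(\ad a)^N(b^N)=N!\,[a,b]^N$. So $[a,b]$ is nilpotent when $b$ is. Apply this to \eqref{eq:fx} and \eqref{eq:fT}, where $b$ has positive degree. It shows that all $\partial_\xi F$ and all $T_{\langle F,F'\rangle}$ are nilpotent.

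The differentials of invariant functions at $\kappa$ span the $W_\kappa$-invariants of $\fra\otimes\Ql$, and the form is nondegenerate on these. So the common zero set of the $\partial_\xi F$ is $\Sigma$, and the same is true of the $\langle F,F'\rangle$.
\end{proof}

Prop.~\ref{p:daha} and Prop.~\ref{p:comm} extend to the completions by continuity. The ring $\hatO$ contains idempotents $\varepsilon_\kappa$, which cut out $K_\kappa$. It also contains $y_\lambda$, whose component at $\kappa$ is $\log(e^\lambda/\kappa(\lambda))$. We have $\partial_\xi y_\lambda=(\xi,\lambda)$. With $\varepsilon_\alpha=\sum_{\kappa(\alpha^\vee)=1}\varepsilon_\kappa$, the element $g_\alpha\in\hatO$ is
\[
g_\alpha=\frac1{1-q_\alpha}-\frac{\varepsilon_\alpha}{y_{\alpha^\vee}} .
\]
Define
\[
F_0=\tfrac12\sum_iy_i^2\in\hatO^W,\qquad \bff=f_{F_0},\qquad \bh=[\eta,\bff].
\]
We have $\partial_\xi F_0=y_\xi$ and $\langle F_0,F_0\rangle=2F_0$. Hence \eqref{eq:fx} and the integral of \eqref{eq:fT} give
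\begin{equation}\label{eq:key}
[\bff,x_\xi]=y_\xi,\qquad[\bh,\bff]=-2\bff .
\end{equation}

\subsection{The triple}
The following is the classical argument behind Morozov's lemma.

\begin{lemma}\label{l:mor}
Let $\eta,h,f$ be operators on a $\Ql$-vector space, with $f$ nilpotent, $h=[\eta,f]$ and $[h,f]=-2f$. Then $h$ is killed by a polynomial with integer roots. Its restriction to $\ker f$ is killed by a polynomial with roots $\le0$.
\end{lemma}
\begin{proof}
We have $[\eta,f^{n+1}]=(n+1)(h+n)f^n$. So $h+n$ maps $\ker f\cap\im f^n$ into $\ker f\cap\im f^{n+1}$, which proves the second assertion. The first follows because $f^j$ embeds $\ker f^{j+1}/\ker f^j$ into $\ker f$, shifting $h$ by $2j$.
\end{proof}

Apply the lemma to the actions of $R$ on itself by left multiplication and by commutators. Then $\bh$ is algebraic, and $R$ is the sum of the generalized eigenspaces of $\ad\bh$. We call the eigenvalues \emph{weights}. Let $\be$ be the component of $\eta$ of weight $2$.

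Taking components of weight $0$ in $[\eta,\bff]=\bh$ gives $[\be,\bff]=\bh$. The element $[\bh,\be]-2\be$ has weight $2$ and commutes with $\bff$, so it vanishes by the lemma. Thus $(\be,\bh,\bff)$ is an $\mathfrak{sl}_2$-triple. Since $\be$ and $\bff$ are nilpotent and $\bh$ is algebraic, the triple generates a finite-dimensional algebra. In particular $\bh$ is semisimple.

\begin{proof}[Proof of the algebraic assertions of Th.~A]
Both $\eta$ and $\bff$ commute with $W$ and with the $\sigma_\alpha$. Hence so does the triple. Let $E=\sum_iy_i\partial_i$. For $\varphi\in\hatO$, formulas \eqref{eq:etaphi} and \eqref{eq:key} give
\[
[\bh,\varphi]=[[\eta,\varphi],\bff]=-E\varphi .
\]
So $y_\lambda$ has weight $-1$ and $\varepsilon_\kappa$ has weight $0$. Each $\varphi\sigma_\alpha$ is a sum of terms of weight $\le0$. By \eqref{eq:etaphi}, $[\eta,\varepsilon_\kappa]$ is a sum of such terms, so $[\be,\varepsilon_\kappa]=0$.

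Next put $\varphi=y_\lambda$ in \eqref{eq:etaphi}. We have $c_\alpha(y_\lambda-s_\alpha y_\lambda)=(\lambda,\alpha^\vee)y_{\alpha^\vee}$. So the coefficient of $\sigma_\alpha$ is $(\lambda,\alpha^\vee)(1+E)(1-q_\alpha)^{-1}$. As $1+E$ kills $\varepsilon_\alpha/y_{\alpha^\vee}$, this gives
\begin{equation}\label{eq:etay}
[\eta,y_\lambda]=\bx_\lambda+\sum_{\alpha>0}(\lambda,\alpha^\vee)(Eg_\alpha)\sigma_\alpha .
\end{equation}
Since $\eta$ commutes with $x_\lambda$, we have $[\bh,x_\lambda]=[\eta,[\bff,x_\lambda]]=[\eta,y_\lambda]$. Also $[\bh,g_\alpha\sigma_\alpha]=-(Eg_\alpha)\sigma_\alpha$. Therefore $[\bh,\bx_\lambda]=\bx_\lambda$. The part of weight one of \eqref{eq:etay} is $[\be,y_\lambda]=\bx_\lambda$, and \eqref{eq:key} gives $[\bff,\bx_\lambda]=y_\lambda$. This proves (2).

The formula $\bx_\lambda=[\be,y_\lambda]$ shows that the $\bx_\lambda$ commute with the $\varepsilon_\kappa$ and transform linearly under $W$. As $[\bff,y_\lambda]=0$, the elements $y_\lambda,\bx_\lambda$ span a standard representation of $\mathfrak{sl}_2$, or zero. So conjugation by
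\[
S=\exp(\be)\exp(-\bff)\exp(\be)
\]
acts by
\begin{equation}\label{eq:S}
y_\lambda\mapsto\bx_\lambda,\quad\bx_\lambda\mapsto-y_\lambda,\quad\be\mapsto-\bff,\quad\bff\mapsto-\be,\quad\bh\mapsto-\bh .
\end{equation}
In particular the $\bx_\xi$ commute with one another. Finally, \eqref{eq:xphi} and $\sigma_\alpha\varphi=(s_\alpha\varphi)\sigma_\alpha$ give
\[
[\bx_\xi,\varphi]=\hbar\,\partial_\xi\varphi+\sum_{\alpha>0}(\xi,\alpha^\vee)\,\varepsilon_\alpha\frac{\varphi-s_\alpha\varphi}{y_{\alpha^\vee}}\,\sigma_\alpha .
\]
For $\varphi=y_\lambda$ this is \eqref{eq:cher}.
\end{proof}

\subsection{Weights and perverse degrees}\label{ss:perv}
In this subsection $\calK$ denotes either $K_\st$ for a quasi-split group, or $K_\kappa$ for a split semisimple group. We use two results of Yun.
\begin{enumerate}
\item[(e)] The perverse sheaves $\calK^i$ are middle extensions from any dense open subset of $\tcA$ in the first case, and of $\bigcup_\rho\mu_\rho(\tcA_{H,\Theta})$ in the second. We call this set the support. The map $\bigsqcup_\rho\mu_\rho$ is birational onto it \cite[Secs.~2.2, 3.1, 3.2]{GSIII}.
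\item[(f)] There is an isomorphism $K_\kappa\cong\bigoplus_\rho\mu_{\rho*}K_{H_\rho,\kappa}$, equivariant on each summand for $\Lambda\rtimes(W_H\rtimes\Theta)$ \cite[Th.~B]{GSIII}. The shift in that theorem is absorbed by our normalization.
\end{enumerate}
The character $\kappa$ is central for the dual of $H$ and is $\Theta$-invariant. So it factors through $\pi_0(\calP_{H,a})$, independently of the chosen point of $X_a$ \cite{Ngo}. By (d) it defines a locally constant function on $\MHit_H$ over $\calA_H^\diamondsuit$. Multiplication by this function identifies $K_{H,\st}$ with $K_{H,\kappa}$ there. Combining this with (f), we get over a dense open subset of the support an isomorphism
\begin{equation}\label{eq:gen}
K_\kappa\cong\bigoplus_\rho\mu_{\rho*}K_{H_\rho,\st}
\end{equation}
which commutes with the $y_\lambda$ and is equivariant for the finite groups.

Take a general point $(a,\tilx)$ of a component of the support. Let $Y$ be a small connected affine neighborhood of $\tilx$ in $X_a$. Over $Y$ the stack $M$ is $Y\times\MHit_a$. The action of $\lambda$ is the product of two commuting factors. One is the constant translation by $\tau_\lambda(\tilx)$, which has finite order on cohomology. The other is translation by a map $Y\to\calP_a^0$, which is unipotent. Hence
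\[
\calK|_Y=U\otimes\Ql ,
\]
where the graded vector space $U$ is the stalk at $\tilx$.

A periodic endomorphism $r$ of $\calK|_Y$ lies in $(H^0(Y)\oplus H^1(Y))\otimes\End U$. We write $r_0$ for its first component, and $r(c)$ for the contraction of its second component with $c\in H_1(Y)$. Then $y_{\lambda,0}=0$. Up to a sign convention, $y_\lambda(c)$ is cap product with $\tau_{\lambda*}c\in H_1(\calP_a^0)$.

\begin{lemma}\label{l:cyc}
The part of $U$ of top degree is a line, and it generates $U$ under the operators $y_\lambda(c)$. The grading of $U$ by perverse degree is symmetric about $0$.
\end{lemma}
\begin{proof}
By \eqref{eq:gen} we may assume $\calK=K_\st$. By (c) and (d), $U$ is then the cohomology of an abelian variety isogenous to $\calP_a^0$. Its perverse degree is the cohomological degree minus $\dim\calP_a$. It remains to see that the classes $\tau_{\lambda*}c$ span
\[
H_1(\calP_a^0)=(H_1(X_a)\otimes\Lambda)^W .
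\]
By (d), $\tau_{\lambda*}c=\sum_wwc\otimes w\lambda$. These classes span, because $H_1(Y)$ surjects onto $H_1$ of the closure of $Y$, and $W$ permutes the components of $X_a$ transitively.
\end{proof}

\begin{proof}[Proof of Th.~A(1) for $\calK$]
The relation $[\bh,y_\lambda]=-y_\lambda$ gives $[\bh_0,y_\lambda(c)]=-y_\lambda(c)$. The operator $\bh_0$ is a scalar on the top line. By Lem.~\ref{l:cyc} it therefore differs from the perverse degree by a constant. Both operators have trace zero on $U$, the first because $\bh_0=[\be_0,\bff_0]$. So the constant is zero. By (e), $\bh$ acts on $\calK^i$ by $i$. Hence the $i$-th eigensummand of $\bh$ has perverse cohomology only in degree $i$, and it equals $\calK^i[-i]$.
\end{proof}

\section{Endoscopy and Langlands duality}\label{s:dual}

\subsection{Extending a generic isomorphism}
Let $(\calK_1,\calK_2)$ be one of the following pairs:
\begin{enumerate}
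\item[(i)] $\bigoplus_\rho\mu_{\rho*}K_{H_\rho,\st}$ and $K_\kappa$;
\item[(ii)] $K_{H,\st}$ and $K_{H^\vee,\st}$, where $H$ is $G$ or an endoscopic group of $G$.
\end{enumerate}
In both cases the two complexes have the same support and carry the operators of Th.~A, indexed by the same Euclidean space $\fra$.

\begin{prop}\label{p:rigid}
Let $\phi:\calK_1\to\calK_2$ be an isomorphism over a dense open subset of the support, commuting with the $y_\lambda$. Then there is a unique isomorphism $\Phi:\calK_1\to\calK_2$ which commutes with $\bh$ and induces $\pH^i\phi$ over that subset for every $i$. It commutes with $y_\lambda,\bx_\xi,\be,\bff$, and it inherits any equivariance of $\phi$ under the finite Weyl groups.
\end{prop}
\begin{proof}
By (e), $\pH^i\phi$ extends uniquely to an isomorphism $\Phi^i:\calK_1^i\to\calK_2^i$. Put $\Phi=\bigoplus\Phi^i[-i]$. The finite groups commute with $\bh$, so they act separately on the $\calK_j^i$. Equivariance therefore follows from uniqueness.

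Over the open set, $\phi$ is $\Phi$ plus terms of negative weight. The part of weight $-1$ of $\phi y_\lambda=y_\lambda\phi$ says that $\Phi y_\lambda=y_\lambda\Phi$ there. By homogeneity, $\Phi y_\lambda-y_\lambda\Phi$ is a sum of classes in $\Ext^1(\calK_1^i,\calK_2^{i-1})$. For middle extensions, restriction to the open set is injective on $\Ext^1$; this is the observation used in \cite[Sec.~4.4]{GSIII}. Indeed, if $\iota$ is the inclusion of the complement, then $\iota^*\calK_1^i$ lies in perverse degrees $\le-1$ and $\iota^!\calK_2^{i-1}$ in perverse degrees $\ge1$. So $\Phi$ commutes with $y_\lambda$ everywhere.

Use $\Phi$ to identify the two complexes, and restrict to a curve $Y$ as in Sec.~\ref{ss:perv}. There $\bx_\xi=x_\xi$. On $Y\times Y$, let $x_\xi^{(0)}$ be the Chern class at the first point, and let $y_\lambda^{(1)}$ be the logarithm of the translation at the second point. By \eqref{eq:transl},
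\begin{equation}\label{eq:heis}
[y_\lambda^{(1)},x_\xi^{(0)}]=\sum_w(\xi,w\lambda)[\Gamma_w]\quad\text{in }H^*(Y\times Y)\otimes\End U .
\end{equation}
Only those $w$ which stabilize the closure of $Y$ contribute. They form the Galois group of that curve over $X$, and its action on $\fra$ is the same on both sides. In case (i) this is the equivariance of $\mu_\rho$. So the right side of \eqref{eq:heis} is the same for $\calK_1$ and $\calK_2$.

It follows that the difference of the two operators $x_\xi(c)$ anticommutes with all $y_\lambda(c')$. It has degree $1$, so it kills the top line of $U$. By Lem.~\ref{l:cyc} it is zero.

Next, $[\be,y_\lambda]=\bx_\lambda$ gives $[\be_0,y_\lambda(c)]=x_\lambda(c)$ on both sides. So the difference of the two operators $\be_0$ commutes with all $y_\lambda(c)$. It has degree $2$, and it vanishes for the same reason.

Now $\be$ is a sum of maps of perverse sheaves $\calK^i\to\calK^{i+2}$. By (e) such maps are determined by general stalks. Hence the two operators $\be$ agree. Finally, $\bff$ is determined by $\be$ and $\bh$, and $\bx_\xi=[\be,y_\xi]$.
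\end{proof}

\subsection{Proof of Theorem B}
Apply Prop.~\ref{p:rigid}, case (i), to the isomorphism \eqref{eq:gen}.\qed

\subsection{Proof of Theorem C}
We first construct an isomorphism
\[
\Phi_H:K_{H,\st}\to K_{H^\vee,\st}
\]
which matches each operator with the operator of the same name. As in Sec.~\ref{ss:rec}, write $W$ for $W_H\rtimes\Theta$. Let $\Lambda,\Lambda^\vee\subset\fra$ be the two cocharacter lattices, and put $\Lambda'=\Lambda+\Lambda^\vee$. Over a dense open subset of $\calA_H^\diamondsuit$, let $B$ be the abelian scheme given by the neutral components of $(\Pic(X_a)\otimes\Lambda')^W$.

By (d), both $\calP_H$ and $\calP_{H^\vee}$ map to $(\Pic(X_a)\otimes\Lambda')^W$ with finite kernel and cokernel. After multiplying by one integer $N>0$, both maps land in $B$ and are isogenies on neutral components. For $\lambda\in\Lambda\cap\Lambda^\vee$, both send $\tau_\lambda(\tilx)$ to
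\[
N\sum_w\calO(w\tilx)\otimes w\lambda .
\]
Pull-back along either map identifies the direct image of the constant sheaf on $B$ with the stable part of the corresponding Hitchin complex. After base change to $\tcA_H^\rs$, these identifications commute with $W$ and with the translations by $\Lambda\cap\Lambda^\vee$. So we get a $W$-equivariant isomorphism between $K_{H,\st}$ and $K_{H^\vee,\st}$ over a dense open set, commuting with all $y_\lambda$. Prop.~\ref{p:rigid}, case (ii), gives $\Phi_H$.

Let $\Psi:K_\kappa\to\bigoplus_\rho\mu_{\rho*}K_{H_\rho,\st}$ be the isomorphism of Th.~B. Put
\[
\calF=\Big(\bigoplus_\rho\mu_{\rho*}\Phi_{H_\rho}\Big)\circ\Psi\circ S .
\]
The four relations follow from \eqref{eq:S}. Equivariance holds because $S$ commutes with the finite Weyl group. In a representation of $\mathfrak{sl}_2$, the operator $S$ sends weight $i$ to weight $-i$. Here the degree of an element of the algebra generated by the triple equals its weight. So $S$ is a sum of isomorphisms $K^i[-i]\to K^{-i}[i][-2i]$, that is, of isomorphisms $K^i\cong K^{-i}$. This proves Th.~C.\qed

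\begin{proof}[Proof of the Corollary]
On a stalk, $u_\alpha$ is either zero or cup product with a divisor class pulled back from a point. So $\sigma_\alpha$ vanishes on stalks, and $\bx_\xi=x_\xi$ there. Now take the stalk of $\calF$ at $b$, and use $\lambda=\kappa(\lambda)\exp(y_\lambda)$ on $K_\kappa$.
\end{proof}

\begin{remark}\label{rm:sharp}
For $G\ne1$, no $W$-equivariant periodic isomorphism $K_{G,\st}\to K_{G^\vee,\st}$ carries each $x_\xi$ to $\pm y^\vee_\xi$. Indeed the $y^\vee_\xi$ transform linearly under $W$, while for a simple root $\alpha$ formula \eqref{eq:simple} gives
\[
s_\alpha x_\xi s_\alpha-x_{s_\alpha\xi}=-(\xi,\alpha^\vee)\sigma_\alpha .
\]
The operator $\sigma_\alpha$ is nonzero on $K_\st$. It sends $1\in H^0(M)$ to the class of the wall, which has degree $|W|\deg D>0$ on the Kostant section over a smooth cameral curve. Exchanging $G$ and $G^\vee$ shows that the correction is needed on the other side too.
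\end{remark}

\section{A sample calculation}\label{s:ex}
Consider the subregular fiber for $G=\mathrm{SL}_2$ studied in \cite[Sec.~5]{GSIII}. It consists of two lines meeting at two points: $C_1$, on which the bundle is fixed, and $C_0$. Let $z_0,z_1\in H^2$ be the basis dual to $C_0,C_1$. Yun computes that the $W$-invariants of $H^2$ are spanned by $z_0$, and that
\[
\alpha^\vee z_0=-z_0+2z_1 .
\]

Normalize $(\alpha^\vee,\alpha^\vee)=2$, and write $x=x_{\alpha^\vee}$ and $y=y_{\alpha^\vee}$. The degrees found in the proof of Prop.~\ref{p:daha} give $\eta=z_0$ and $x=2z_0-2z_1$. So Yun's formula reads $y(\eta)=-x$, in agreement with \eqref{eq:etay}.

The class $\be(1)$ is $W$-invariant and satisfies $y(\be(1))=-x$. Hence $\be(1)=\eta$. The summands of weights $-1,0,1$ are therefore
\[
\Ql\cdot1,\qquad H^1\oplus\Ql\cdot x,\qquad\Ql\cdot\eta .
\]
The operator $S$ sends $1\mapsto\eta$ and $\eta\mapsto-1$, and fixes the middle summand. It conjugates the Springer logarithm $\eta\mapsto-x$ into the cup product $1\mapsto x$.

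\end{document}
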